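\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hCH}{\widehat{CH}}
\newcommand{\Sm}{\mathbf{Sm}}
\DeclareMathOperator{\Path}{Path}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[equation]{Definition}

\title{The higher arithmetic Chow ring through a complex of paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Burgos Gil and Feliu that the
higher arithmetic Chow groups of a regular quasi-projective variety over an
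arithmetic field form an associative, graded commutative ring, contravariant
in the variety. The coefficients are integral, and the groups and the product
are theirs. We compute the groups with a complex of paths in a flasque
commutative differential graded algebra. On this complex the external product
is strictly associative, and an Eckmann--Hilton argument shows that it is
commutative in homology.
\end{abstract}

\maketitle

\section*{Introduction}

Fix an arithmetic field $K$, and let $X$ be an arithmetic variety over it,
that is, a regular quasi-projective $K$-scheme. The arithmetic Chow groups of
Gillet and Soul\'e \cite{GS}, in the version of Burgos \cite{Bu}, sit in an
exact sequence
\begin{equation}\label{intro}\tag{1}
CH^p(X,1)\xrightarrow{\rho}\cD^{2p-1}(X,p)/\im d\xrightarrow{a}
\hCH^p(X)\xrightarrow{\zeta}CH^p(X)\to0,
\end{equation}
where $\cD$ is the Deligne complex of forms with logarithmic singularities at
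infinity. For projective $X$, Goncharov \cite{Go} continued this sequence to
the left by means of higher groups $\hCH^p(X,n)$. His definition uses
currents, which in general can be neither multiplied nor pulled back. Burgos
Gil and Feliu \cite{BF} found a definition with differential forms, valid for
every $X$; the two are compared in \cite{BFT}. The main theorem of \cite{BF},
which we reprove, is the following.
\begin{itemize}
\item \textbf{Theorem \ref{main}}: $\hCH^*(X,*)=\bigoplus_{p,n}\hCH^p(X,n)$ is
an associative ring with unit, graded commutative with respect to $n$ and
contravariant in $X$. The map $\zeta$ to $CH^*(X,*)$ is a ring homomorphism.
\end{itemize}
The same method gives the results that accompany it in \cite{BF}.
\begin{itemize}
\item \textbf{Propositions \ref{regulator} and \ref{les}}: the sequence
\eqref{intro} extends to a long exact sequence, in which $\rho$ is the
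Beilinson regulator.
\item \textbf{Proposition \ref{zero}}: $\hCH^p(X,0)\cong\hCH^p(X)$.
\item \textbf{Proposition \ref{pull}}: the groups with $n\ge1$ are homotopy
invariant.
\end{itemize}

The original proof meets three obstacles. The product of $\cD$ is associative
only up to homotopy. A class with supports is represented by a pair of forms,
and the product of two pairs is not a pair. Finally, exchanging two factors
permutes the coordinates of a cube. In \cite[\S5]{BF} these are overcome with
Mayer--Vietoris complexes for two and for three supports, a refined
normalization of cubical groups, and explicit homotopies for associativity
and commutativity. All of these have to be carried through a diagram of five
complexes.

We remove the first two obstacles at the outset, by resolving $\cD$ with a
sheaf $\cA$ that is both flasque and a commutative differential graded
algebra. A class with supports is then represented by a single section with
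that support. The diagram becomes one subcomplex of
$\R[t,dt]\otimes\cA(X\times\square^n)$, namely
\begin{center}
\emph{the paths that start at a closed $(p,p)$-form on $X$\\
and end at a cochain representing an integral algebraic cycle.}
\end{center}
The product of two such paths is another one, so associativity is inherited
from the ambient algebra. For the third obstacle, note that exchanging two
blocks of coordinates does nothing if one block is empty. A single
contraction reduces everything to that case (Lemma \ref{EH}).

The tools have a history. The regulator defined through supports and
semipurity is due to Bloch \cite{Bl2}, and its truncated cubical form to
\cite{BF}. Functorial flasque resolutions are used for cycle maps by Binda
and Saito \cite{BS}, who follow Sato. The commutative flasque resolution is
Navarro Aznar's \cite{NA}. Thom--Whitney models of Deligne cohomology appear
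in \cite{BW}, and Burgos Gil and Goswami \cite{BG} combine them with a theory
of higher Green currents to construct the product for projective $X$. Related
multiplicative regulators are built in \cite{BT,We}. The stable homotopy
approach of \cite{HS} also avoids explicit homotopies; it gives Chow groups
with rational coefficients, and in degree zero only the classes whose
curvature form vanishes. Lemma \ref{EH} is a form of the Eckmann--Hilton
argument \cite{EH}. Its double complex already occurs in \cite[\S5.4]{BF},
following Levine \cite{Le1}, and the multiplication of coordinates used in
its proof is Levine's extended cubical structure \cite[\S1]{Le2}. What we add
is the complex of paths and the resulting short argument.

Section 1 collects the algebra and constructs $\cA$. Section 2 represents
cycles by sections of $\cA$. Section 3 introduces the complex of paths, and
Section 4 treats the product. The ring theorem does not depend on
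\S\ref{secreg} or \S\ref{seczero}. Its proof quotes the basic properties of
Deligne--Beilinson cohomology, Navarro Aznar's resolution and the moving
lemma. From \cite{BF} it takes only definitions.

\section{Preliminaries}

\subsection{Paths}
Chain and cochain complexes are identified by changing the sign of the degree.
Let $L=\R[t,dt]$ be the algebra of polynomial forms on $[0,1]$. Consider a
diagram of complexes
\[M_1\xrightarrow{f_1}M\xleftarrow{f_0}M_0\]
in which $M$ is a complex of real vector spaces. Its \emph{simple complex}
consists of the triples $(x_1,x_0,b)\in M_1\oplus M_0\oplus M$, the degree of
$b$ being shifted by one, with
\[d(x_1,x_0,b)=(dx_1,\,dx_0,\,f_1x_1-f_0x_0-db).\]
Its \emph{path complex} is
\[\Path(M_1\to M\leftarrow M_0)=\{(x_1,x_0,\gamma)\mid \gamma\in L\otimes M,\
\gamma(1)=f_1x_1,\ \gamma(0)=f_0x_0\}.\]
When $f_0$ and $f_1$ are injective we view it as a subcomplex of
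$L\otimes M$. The two complexes are related by the chain maps
\begin{align*}
I(x_1,x_0,\gamma)&=(x_1,\ x_0,\ \textstyle\int_0^1\gamma),\\
\lambda(x_1,x_0,b)&=(x_1,\ x_0,\ t\otimes f_1x_1+(1-t)\otimes f_0x_0+dt\otimes b).
\end{align*}

Suppose that two such diagrams are paired into a third, $\R$-bilinearly on
the middle terms. Paths are then multiplied componentwise. On the simple
complexes we have the products $\star_\beta$ of Beilinson \cite{Be}. If
$x=(x_1,x_0,b)$ has degree $k$ and $y=(y_1,y_0,c)$, then
$x\star_\beta y=(x_1y_1,x_0y_0,e)$, where
\[e=b\,\big((1-\beta)f_1y_1+\beta f_0y_0\big)
+(-1)^k\big(\beta f_1x_1+(1-\beta)f_0x_0\big)\,c .\]

\begin{lemma}\label{paths}
The maps $I$ and $\lambda$ are quasi-isomorphisms, $I\lambda=\id$, and
$I(\lambda x\cdot\lambda y)=x\star_{1/2}y$. If $x$ and $y$ are cycles, the
class of $x\star_\beta y$ does not depend on $\beta\in\R$.
\end{lemma}

\begin{proof}
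The two identities follow from $\int_0^1dt=1$ and $\int_0^1t\,dt=1/2$. The
kernel of $I$ is $L'\otimes M$, where $L'\subset L$ consists of the functions
vanishing at $0$ and $1$ and the $1$-forms of integral zero. The complex $L'$
is acyclic. For cycles we have $f_1x_1-f_0x_0=db$ and $f_1y_1-f_0y_0=dc$, so
the coefficient of $\beta$ in $e$ is $(-1)^kd(bc)$.
\end{proof}

\subsection{Cubical complexes}\label{seccub}
Let $\square=\mathbb A^1$. The faces of $\square^n$, including $\square^n$
itself, are obtained by setting some of the coordinates $u_i$ equal to $0$ or
$1$. (The substitution $u=1/(1-x)$ gives the convention of \cite{BF}.)
Consider the category with objects $\square^n$ that is generated by the
inclusions of faces, the projections, the permutations of coordinates, and
the maps
\[\mu_i(u_1,\dots,u_{n+1})=(u_1,\dots,u_{i-1},\,u_iu_{i+1},\,u_{i+2},\dots,u_{n+1}).\]
By a \emph{cubical complex} we mean a contravariant functor $F$ from this
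category to chain complexes.

Let $NF(n)\subset F(n)$ consist of the elements that vanish on every face
$u_i=0$, and let $\partial_i$ be the restriction to $u_i=1$. Put
\[|F|=\bigoplus_{n,k}NF(n)_k,\qquad D=d+(-1)^k\delta,\qquad
\delta=\sum_{i=1}^n(-1)^i\partial_i,\]
with $NF(n)_k$ in degree $n+k$. If $\pi_i:\square^n\to\square^n$ replaces
$u_i$ by $0$, then $NF(n)$ is the image of the projector
$\prod_i(1-\pi_i^*)$. Hence $N$ is exact and commutes with homology.
Filtering by $n$, we see that $F\mapsto|F|$ preserves quasi-isomorphisms. In
particular, if all the maps $F(0)\to F(n)$ are quasi-isomorphisms, so is
$F(0)\to|F|$. The functor $|\cdot|$ also commutes with $\Path$.

Let $|F|^{(2)}=\bigoplus_{n,m,k}NF(n+m)_k$, where we remember the division of
the coordinates into blocks of sizes $n$ and $m$. Its differential is
$d+(-1)^k(\delta'+\delta'')$, where
\[\delta'=\sum_{i\le n}(-1)^i\partial_i\quad\text{lowers }n,\qquad
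\delta''=\sum_{i>n}(-1)^i\partial_i\quad\text{lowers }m.\]
Let $s_{n,m}:\square^m\times\square^n\to\square^n\times\square^m$ exchange the
blocks. There are two chain maps
\[\kappa,\kappa':|F|^{(2)}\to|F|,\qquad
\kappa(x)=x,\qquad\kappa'(x)=(-1)^{nm}s_{n,m}^*x .\]
For $\kappa'$ this is the identity
$\delta s_{n,m}^*=(-1)^ms_{n-1,m}^*\delta'+(-1)^ns_{n,m-1}^*\delta''$.

\begin{lemma}\label{EH}
The maps $\kappa$ and $\kappa'$ agree in homology.
\end{lemma}

\begin{proof}
They are equal on the subcomplex $n=0$, so it is enough to show that the
quotient by this subcomplex is acyclic. Filter the quotient by $n$. For fixed
$n\ge1$, the graded piece is $\bigoplus_{m,k}NF(n+m)_k$ with differential
$d+(-1)^k\delta''$. The map $h=\mu_n^*$ sends $NF(n+m)$ to $NF(n+m+1)$,
because a product vanishes when one of its factors does. It commutes with
$d$, and
\[\partial_{n+1}h=\id,\qquad\partial_{i+1}h=h\partial_i\quad(i>n).\]
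Thus $\delta''h+h\delta''=(-1)^{n+1}\id$, and $(-1)^{k+n+1}h$ is a contraction
of the graded piece.
\end{proof}

\subsection{Deligne--Beilinson cohomology}
Let $\Sm$ be the category of arithmetic varieties over $K$, with the Zariski
topology. The embeddings that come with $K$ attach to each $Y\in\Sm$ a
complex manifold with an antilinear involution $F_\infty$. Let $E(Y)$ be the
algebra of complex forms on it that have logarithmic singularities at infinity
and are fixed by $\eta\mapsto\overline{F_\infty^*\eta}$. It has a Hodge
filtration $F^pE$ and twisted real subcomplexes $E_\R(p)$.

Let $\cD(Y,p)$ be the associated Deligne complex, written $\cD_{\log}^*(Y,p)$
in \cite{BF}, and let $\bullet$ be its product. We write $\Omega^p(Y)$ for the
closed elements of $\cD^{2p}(Y,p)$. These are the closed $(p,p)$-forms in
$E_\R(p)$. We use the following standard facts; see \cite[\S5]{BKK} and
\cite{EV} for the first three, and \cite[\S\S2--3]{Bu} for the last.

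\begin{enumerate}[(D1)]
\item $E$ and $\cD(-,p)$ are complexes of sheaves on $\Sm$. The complex of
sections $\cD(Y,p)$ computes the hypercohomology of $\cD(-,p)$ on $Y$, which
is $H^*_\cD(Y,\R(p))$.
\item This cohomology is invariant under affine bundles $Y'\to Y$.
\item If $W\subset Y$ is closed of pure codimension $p$, then
$H^r_{\cD,W}(Y,\R(p))=0$ for $r<2p$, and the cycle class $\cl$ embeds the
codimension $p$ cycles supported on $W$ into $H^{2p}_{\cD,W}(Y,\R(p))$. The
map $\cl$ commutes with external products, and with $f^*$ whenever $f^{-1}W$
has codimension $p$.
\item There are natural homotopy equivalences $\varphi_0$ from $\cD(-,p)$ to
the simple complex of $F^pE\to E\leftarrow E_\R(p)$, and $\psi_0$ in the other
direction. They satisfy $\psi_0\varphi_0=\id$ and
$\varphi_0(\omega)=(\omega,\omega,0)$ for $\omega\in\Omega^p$. The product is
given by $x\bullet y=\psi_0(\varphi_0x\star_{1/2}\varphi_0y)$.
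\end{enumerate}

\subsection{A flasque commutative model}
Put $\cT(-,p)=\Path(F^pE\to E\leftarrow E_\R(p))$. The sum over $p$ is a sheaf
of commutative differential graded algebras. By (D4) and Lemma \ref{paths},
the maps $\varphi=\lambda\varphi_0:\cD\to\cT$ and $\psi=\psi_0I:\cT\to\cD$
are quasi-isomorphisms on sections over every $Y$, and
\begin{equation}\label{retract}
\psi\varphi=\id,\qquad x\bullet y=\psi(\varphi x\cdot\varphi y).
\end{equation}
Since $\varphi$ sends $\omega\in\Omega^p$ to the constant path, it is a ring
homomorphism on $\bigoplus_p\Omega^p$.

We now apply the resolution of \cite[\S\S2--4]{NA}; see also \cite[\S3]{Pe}.
The Godement construction $GM(Y)=\prod_{y\in Y}M_y$ is contravariant for all
morphisms in $\Sm$ and preserves commutative algebras. Its iterates
$G^{j+1}\cT$ form a cosimplicial flasque resolution of $\cT$. Let $L_j$ be the
algebra of polynomial forms on the $j$-simplex. Define $\cA(Y,p)$ as the
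Thom--Whitney complex of this resolution. Its elements are the families
$a_j\in L_j\otimes G^{j+1}\cT(Y,p)$, $j\ge0$, compatible with the face maps,
and they are multiplied componentwise.

The Thom--Whitney functor is exact, and integration over simplices maps it
quasi-isomorphically to the usual total complex. By the first property $\cA$
is a flasque sheaf on each $Y$. By the second and (D1), the inclusion
$\epsilon:\cT(Y,p)\to\cA(Y,p)$ is a quasi-isomorphism.

Thus $\cA=\bigoplus_p\cA(-,p)$ is a flasque sheaf of commutative differential
graded algebras, containing $\bigoplus_p\Omega^p$ as a subalgebra. Its
sections supported on a closed set $W$ compute $H^*_{\cD,W}$. By
\eqref{retract}, its multiplication induces the usual product on these groups.

For $M=\cD,\cT,\cA$ we define the cubical complex
\[R^p_M(X,n)_k=\big(\tau_{\le2p}M(X\times\square^n,p)\big)^{2p-k},\]
where $\tau_{\le 2p}$ is the canonical truncation, and we put $R^p=R^p_\cA$.
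By (D2) and \S\ref{seccub},
\begin{equation}\label{HR}
H_n|R^p(X)|=H^{2p-n}_\cD(X,\R(p))\qquad(n\ge0).
\end{equation}

\section{Algebraic cycles and the regulator}

\subsection{Admissible supports}
Let $S$ be a finite set of morphisms in $\Sm$ with target $X$, and fix $p$. A
closed set $W\subset X\times\square^n$ is \emph{$S$-admissible} if, for every
$g:T\to X$ in $S\cup\{\id\}$ and every face $F$, its inverse image in
$T\times F$ is empty or of pure codimension $p$. We omit $S$ when it is empty.

Admissible sets are stable under finite unions. Each generator of the cube
category maps every face flatly onto a face, so they are also stable under
inverse image by cube morphisms. The cycles with $S$-admissible support
therefore form a cubical group $Z^p_S(X,n)$, which we place in internal degree
$0$. By definition, $CH^p(X,n)=H_n|Z^p(X)|$.

The moving lemma says that, over any field,
\begin{equation}\label{moving}
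|Z^p_S(X)|\longrightarrow|Z^p(X)|\quad\text{is a quasi-isomorphism.}
\end{equation}
In \cite[Theorem 1.10]{KL} it is stated for the cycles that meet each
$C\times F$ in codimension at least $p-e(C)$. Here $C$ runs over finitely many
irreducible locally closed subsets of the smooth quasi-projective variety $X$,
and $e(C)\ge0$. To obtain \eqref{moving}, take each $T$ irreducible, partition
$g(T)$ into sets $C$ over which the fibres have constant dimension $d_C$, and
put $e(C)=\dim T-\dim C-d_C$.

\subsection{Integral cochains}

\begin{df}
Let $J^p_S(X,n)\subset R^p(X,n)$ be the following subcomplex. In positive
degree, it consists of the sections supported on some $S$-admissible set. In
degree zero, it consists of the closed sections $\alpha$ that are supported on
some $S$-admissible set $W$ and whose class in $H^{2p}_{\cD,W}$ is $\cl(z)$
for a cycle $z\in Z^p_S(X,n)$ supported on $W$.
\end{df}

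By (D3), the cycle $z=z(\alpha)$ is unique. We put $z(\alpha)=0$ in positive
degree.

\begin{lemma}\label{J}
\begin{enumerate}[(i)]
\item The map $z:J^p_S(X,n)\to Z^p_S(X,n)$ is a quasi-isomorphism.
\item Suppose that a morphism $X'\times\square^m\to X\times\square^n$ pulls
$S$-admissible sets back to $S'$-admissible sets. Then it pulls $J^p_S(X,n)$
back into $J^p_{S'}(X',m)$, compatibly with $z$. In particular $J^p_S(X)$ is a
cubical complex.
\item The external product of $\cA$ maps $J^p(X,n)\otimes J^q(Y,m)$ into
$J^{p+q}(X\times Y,n+m)$, compatibly with $z$. It maps
$J^p_{\{f\}}\otimes J^q_{\{g\}}$ into $J^{p+q}_{\{f\times g\}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\cA$ is flasque, the homology of $J^p_S(X,n)$ in degree $k>0$ is
$\varinjlim_WH^{2p-k}_{\cD,W}$, which is zero by (D3). In degree zero it is
the image of the injective map $\cl$. This proves (i).

The support of a pull-back lies in the inverse image of the support. The
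support of an external product lies in the product of the supports. The
product of an $\{f\}$-admissible and a $\{g\}$-admissible set is
$\{f\times g\}$-admissible. So (ii) and (iii) follow from the compatibilities
in (D3).
\end{proof}

By \eqref{HR}, the maps
$|Z^p(X)|\xleftarrow{\ \sim\ }|J^p(X)|\subset|R^p(X)|$ define the
\emph{regulator}
\[\rho:CH^p(X,n)\longrightarrow H^{2p-n}_\cD(X,\R(p)).\]
It commutes with pull-backs, by \eqref{moving} and Lemma \ref{J}.

\subsection{Comparison with the Beilinson regulator}\label{secreg}
As in \cite[\S3]{BF}, we reduce to the universal classes and test them on a
Grassmannian. Passing first to affine varieties lets us work with finite
cycles in group homology in place of simplicial sheaves.

\begin{prop}\label{regulator}
The composition of Bloch's Chern character
$K_n(X)\to\bigoplus_pCH^p(X,n)_{\mathbb Q}$ with $\rho$ is the Beilinson
regulator.
\end{prop}

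\begin{proof}
For $n=0$ the map $\rho$ is the cycle class, which respects products and Chern
classes. For $n\ge1$, the two Chern characters are the same multiples of the
Chern classes $c_p$ and $c^\cD_p$, so we must show that $\rho c_p=c_p^\cD$.
There is an affine bundle over $X$ whose total space is affine \cite{Jo}. By
(D2) we may thus assume that $X$ is affine.

We recall the Chern classes in this case (\cite[\S2]{Gi}, \cite[\S7]{Bl1},
\cite[\S4]{Sc}). Let $B_\bullet$ be the simplicial classifying scheme of
$GL_N$; its face maps are flat. The universal Chern classes $C_p$ and
$C_p^\cD$ lie in $H_0$ of the product total complexes of $|Z^p(B_\bullet)|$
and $|R^p(B_\bullet)|$. Given $x\in K_n(X)$ and $N\gg0$, represent its
Hurewicz image in $H_n(GL_N(\mathcal O(X)),\Z)$ by a cycle
$\xi=\sum m_j\xi_j$, with $\xi_j:X\to B_n$. In either theory, the Chern class
of $x$ is the class of
\[\xi^*C^n=\sum m_j\,\xi_j^*C^n,\]
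where $(C^i)_i$ represents the universal class.

For cycles, the representative must be $S$-admissible, where $S_i$ is the
finite set of $i$-dimensional faces of the $\xi_j$. By \eqref{moving} such
representatives exist, and any two differ by the boundary of an $S$-admissible
chain. So the choice does not matter. (Bloch takes a generic representative
over a purely transcendental extension of $K$ and then specializes. This gives
the same class, by the independence just proved, applied over the extension.)

By Lemma \ref{J} we may choose the representative to be $z(\alpha)$, with
$\alpha$ a cycle in the total complex of $|J^p_S(B_\bullet)|$. Then
$\rho(c_p(x))$ is the class of $\xi^*\alpha^n$. It remains to see that
$\rho(C_p)=[\alpha]$ equals $C_p^\cD$.

The group $H^{2p}_\cD(B_\bullet,\R(p))$ coincides with the corresponding Betti
cohomology group \cite[\S4]{Sc}. Hence it injects into the cohomology of a
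large Grassmannian. The injection is $\chi^*$, where
$\chi:U_\bullet\to B_\bullet$ classifies the tautological bundle $V$ on the
nerve of a finite trivializing cover. Using $S_i=\{\chi_i\}$, Lemma
\ref{J}(ii) and the case $n=0$, we obtain
\[\chi^*\rho(C_p)=\rho(\chi^*C_p)=\rho(c_p(V))=c^\cD_p(V)=\chi^*C_p^\cD.\qedhere\]
\end{proof}

\section{Higher arithmetic Chow groups}

\subsection{The definition}
Let $M$ be $\cD$, $\cT$ or $\cA$. For $W\subset Y$ closed, let $M_W(Y,p)$ be
the simple complex of $M(Y,p)\to M(Y\setminus W,p)$. Its elements are pairs,
with $d(a,g)=(da,a-dg)$. Put
\[C^p_M(X,n)_k=\varinjlim_{W\ \text{admissible}}
\big(\tau_{\le2p}M_W(X\times\square^n,p)\big)^{2p-k}.\]
By (D3), the homology of this complex is a single group $\cH^p(X,n)$, in
degree zero. Consider the diagram
\begin{equation}\label{diagram}
|Z^p(X)|\xrightarrow{\ \cl\ }|\cH^p(X)|\xleftarrow{\ \sim\ }|C^p_M(X)|
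\xrightarrow{\ \rho\ }|R^p_M(X)|\longleftarrow\Omega^p(X),
\end{equation}
where $\rho(a,g)=a$. Its simple complex $\widehat Z^p_M(X)$ consists of tuples
$(z,c,\omega;h,b)$. The first three entries come from the first, third and
fifth terms. The last two come from the second and fourth terms, in one degree
higher. The differential is
\[(z,c,\omega;h,b)\longmapsto
(\delta z,\ Dc,\ 0;\ \cl z-[c]-\delta h,\ \rho c-\omega-Db).\]

\begin{df}[\cite{BF}]
$\hCH^p(X,n)=H_n(\widehat Z^p_\cD(X))$. The map $\zeta$ to $CH^p(X,n)$ is the
projection to $z$.
\end{df}

Our supports are defined over $K$. Allowing all complex supports, as
\cite{BF} does, only enlarges the source and the target of the
quasi-isomorphism in \eqref{diagram}. It changes neither the homology nor the
operations on it.

The maps $\varphi$, $\psi$ and $\epsilon$ induce quasi-isomorphisms between
the three complexes $\widehat Z^p_M(X)$. We use them to identify the homology
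groups.

\subsection{The complex of paths}

\begin{df}
Let
\[P^p_S(X,n)=\{\gamma\in L\otimes R^p(X,n)\mid
\gamma(0)\in\Omega^p(X),\ \gamma(1)\in J^p_S(X,n)\}.\]
\end{df}

This is the path complex of $J^p_S(X,n)\to R^p(X,n)\leftarrow\Omega^p(X)$. As
$n$ varies it is a cubical complex.

\begin{prop}\label{compare}
The map
\[|P^p(X)|\longrightarrow\widehat Z^p_\cA(X),\qquad
\gamma\longmapsto\big(z(\gamma(1)),\,(\gamma(1),0),\,\gamma(0);\ 0,\,
\textstyle\int_0^1\gamma\big),\]
is a quasi-isomorphism. Hence $\hCH^p(X,n)=H_n|P^p(X)|$, and $\zeta$ is induced
by $\gamma\mapsto z(\gamma(1))$.
\end{prop}

\begin{proof}
Let $Q^p(X)$ be the simple complex of
$|J^p(X)|\to|R^p(X)|\leftarrow\Omega^p(X)$. Our map is the quasi-isomorphism
$I$ followed by
\[j:Q^p(X)\to\widehat Z^p_\cA(X),\qquad
j(\alpha,\omega,b)=(z(\alpha),(\alpha,0),\omega;0,b).\]
The map $j$ is the identity on the subcomplexes in which only $\omega$ and $b$
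are nonzero. The quotients are $|J^p(X)|$ and the simple complex of the first
three terms of \eqref{diagram}. Both project quasi-isomorphically onto
$|Z^p(X)|$, and $j$ commutes with these projections.
\end{proof}

The map $\alpha\mapsto(\alpha,0)$ also shows that our regulator is the one
defined by \eqref{diagram}, which is that of \cite{BF}.

\begin{prop}\label{les}
There is a long exact sequence
\begin{multline*}
\cdots\to\hCH^p(X,n)\xrightarrow{\zeta}CH^p(X,n)\xrightarrow{\rho}
H^{2p-n}_\cD(X,\R(p))\xrightarrow{a}\hCH^p(X,n-1)\to\cdots\\
\cdots\to CH^p(X,1)\xrightarrow{\rho}\cD^{2p-1}(X,p)/\im d\xrightarrow{a}
\hCH^p(X,0)\xrightarrow{\zeta}CH^p(X)\to0 .
\end{multline*}
Moreover, $|P^p_S(X)|\to|P^p(X)|$ is a quasi-isomorphism for every $S$.
\end{prop}

\begin{proof}
Evaluation at $t=1$ gives an exact sequence
\begin{equation}\label{ses}
0\to|P_0|\to|P^p_S(X)|\to|J^p_S(X)|\to0,
\end{equation}
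where $P_0=\Path(0\to R^p(X)\leftarrow\Omega^p(X))$ does not depend on $S$.
With \eqref{moving} and Lemma \ref{J}(i), this proves the last assertion.

By (D2) and Lemma \ref{paths}, $|P_0|$ is quasi-isomorphic to the simple
complex of the inclusion $\Omega^p(X)\to R^p_\cD(X,0)$. Its homology is
therefore $H^{2p-n-1}_\cD(X,\R(p))$ in degree $n\ge1$, it is
$\cD^{2p-1}(X,p)/\im d$ in degree $0$, and it vanishes in negative degrees. A
cycle $\alpha\in|J^p(X)|$ lifts to $t\otimes\alpha$, whose boundary
$dt\otimes\alpha$ has integral $\alpha$. So the connecting map of \eqref{ses}
is $\rho$.
\end{proof}

\subsection{Degree zero}\label{seczero}
We recall the following from \cite[\S7]{Bu}; see also \cite[\S4]{BKK}. An
arithmetic cycle on $Y$ is a triple $(z,\omega,\tilde g)$. Here
$\omega\in\Omega^p(Y)$, the pair $(\omega,g)$ is a cocycle with supports in
codimension $p$ that represents $\cl(z)$, and $\tilde g$ is the class of $g$
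modulo exact forms. The group $\hCH^p(Y)$ is the quotient by the arithmetic
cycles $\widehat{\operatorname{div}}f=(\operatorname{div}f,0,\tilde g(f))$,
where $f$ is a nonzero rational function on a subvariety of codimension $p-1$.
It satisfies \eqref{intro} and is contravariant. For cycles and functions in
proper position, the pull-back is computed componentwise and commutes with
$\widehat{\operatorname{div}}$.

\begin{prop}\label{zero}
The map $(z,\omega,\tilde g)\mapsto(z,(\omega,g),\omega;0,0)$ induces an
isomorphism $\hCH^p(X)\to\hCH^p(X,0)$.
\end{prop}

\begin{proof}
The proof of Proposition \ref{compare} applies to each cubical degree $n$
separately. So we can compute $H_0P^p(X,n)$ with tuples for $M=\cD$. A cycle
$(z,(\omega',g),\omega;0,b)$ is homologous to $(z,(\omega,g-b),\omega;0,0)$.
The latter is a boundary exactly when $z=0$, $\omega=0$ and $g-b$ is exact.
Thus $H_0P^p(X,n)$ is the group of arithmetic cycles on $X\times\square^n$
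with admissible supports and with $\omega\in\Omega^p(X)$. There is no homology
in negative degrees, since $\Omega^p(X)$ surjects onto
$H^{2p}_\cD(X\times\square^n,\R(p))$.

Let $i_0,i_1:X\to X\times\square$ be the two faces and $\pi$ the projection.
It follows that $\hCH^p(X,0)$ is the group of arithmetic cycles on $X$ modulo
the elements $i_1^*y-i_0^*y$, for $y\in H_0P^p(X,1)$. Every
$\widehat{\operatorname{div}}f$ has this form: take
$y=\widehat{\operatorname{div}}(1+u(f-1))$.

Conversely, let $y\in H_0P^p(X,1)$. Since $\pi^*$ is surjective on Chow
groups, the class of $y$ in $\hCH^p(X\times\square)$ is $\pi^*x+a(\eta)$ for
some $x$ and $\eta$. Comparing the forms $\omega$ shows that $d\eta$ comes from
$X$. Then $\eta-\pi^*i_0^*\eta$ is closed and is killed by $i_0^*$, so it is
exact by (D2). Hence the class of $y$ comes from $X$, and $i_1^*y-i_0^*y$ is
zero in $\hCH^p(X)$.
\end{proof}

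\subsection{Functoriality}
For $f:X'\to X$, define $f^*$ on $\hCH^p(X,n)$ by
\[|P^p(X)|\xleftarrow{\ \sim\ }|P^p_{\{f\}}(X)|\xrightarrow{\ f^*\ }|P^p(X')|.\]
The pull-back of \cite{BF} is obtained by imposing the same condition on the
supports in \eqref{diagram}. The two agree, because the map of Proposition
\ref{compare} commutes with pull-back of sections.

\begin{prop}\label{pull}
The groups $\hCH^p(X,n)$ and the sequence of Proposition \ref{les} are
contravariant in $X$. For $n\ge1$, the map
$\hCH^p(X,n)\to\hCH^p(X\times\mathbb A^m,n)$ is an isomorphism.
\end{prop}

\begin{proof}
Given also $g:X''\to X'$, represent a class in $|P^p_{\{f,fg\}}(X)|$. Its
pull-back by $f$ lies in $|P^p_{\{g\}}(X')|$, and $g^*f^*=(fg)^*$ holds in
$L\otimes\cA$. Pull-backs respect \eqref{ses}. The last assertion follows from
the five lemma, (D2) and the homotopy invariance of higher Chow groups
\cite{Bl1}. For $n=1$ we use that $\rho$ maps $CH^p(X,1)$ into the subgroup
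$H^{2p-1}_\cD(X,\R(p))$.
\end{proof}

\section{Product structure}

\subsection{The external product}
Let $x\in NP^p(X,n)_k$ and $y\in NP^q(Y,m)_l$. Pull both back to
$X\times Y\times\square^n\times\square^m$, multiply them in the commutative
differential graded algebra $L\otimes\cA$, and put
\begin{equation}\label{product}
x\times y=(-1)^{nl}\,x\cdot y .
\end{equation}
Evaluation at $t=0$ and at $t=1$ is multiplicative. Since
$\bigoplus_p\Omega^p$ is a subalgebra of $\cA$, Lemma \ref{J}(iii) shows that
$x\times y\in NP^{p+q}(X\times Y,n+m)_{k+l}$.

\begin{prop}\label{external}
Formula \eqref{product} defines a strictly associative chain map
$|P^p(X)|\otimes|P^q(Y)|\to|P^{p+q}(X\times Y)|$, with unit the constant path
$1\in P^0(\operatorname{Spec}K,0)$. For $x\in\hCH^p(X,r)$ and
$y\in\hCH^q(Y,s)$ we have:
\begin{enumerate}[(i)]
\item $\zeta(x\times y)=\zeta(x)\times\zeta(y)$;
\item $(f\times g)^*(x\times y)=f^*x\times g^*y$ for all $f:X'\to X$ and
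$g:Y'\to Y$;
\item $\theta^*(x\times y)=(-1)^{rs}\,y\times x$, where
$\theta:Y\times X\to X\times Y$ exchanges the factors.
\end{enumerate}
\end{prop}

\begin{proof}
For homogeneous elements as in \eqref{product} we have
\[d(x\cdot y)=dx\cdot y+(-1)^kx\cdot dy,\qquad
\delta'(x\cdot y)=\delta x\cdot y,\qquad
\delta''(x\cdot y)=(-1)^nx\cdot\delta y .\]
Hence \eqref{product} defines a chain map
\[\nu:|P^p(X)|\otimes|P^q(Y)|\longrightarrow|P^{p+q}(X\times Y)|^{(2)},\]
and $x\times y=\kappa\nu(x\otimes y)$. If $w$ is a third element, of internal
degree $j$, then both $(x\times y)\times w$ and $x\times(y\times w)$ equal
$(-1)^{nl+nj+mj}\,x\cdot y\cdot w$. The assertion about the unit is clear.

Assertion (i) follows from Lemma \ref{J}(iii). So does (ii), once we choose
representatives in $|P^p_{\{f\}}(X)|$ and $|P^q_{\{g\}}(Y)|$.

For (iii), the commutativity of $L\otimes\cA$ gives, on homogeneous elements,
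\[\theta^*\kappa'\nu(x\otimes y)=(-1)^{nm+nl+kl}\,y\cdot x
=(-1)^{(n+k)(m+l)}\,y\times x .\]
The last sign depends only on the total degrees. By Lemma \ref{EH}, we may
replace $\kappa'$ by $\kappa$ in homology.
\end{proof}

\subsection{Agreement with the product of Burgos Gil and Feliu}
This subsection serves only to identify our product with the original one,
whose definition we recall from \cite[\S\S5.1--5.3]{BF}. For closed subsets
$W,W'$ of a variety $V$, let $M_{W,W'}$ be the total complex of
\[M(V)\to M(V\setminus W)\oplus M(V\setminus W')\to M(V\setminus(W\cup W')).\]
A pairing of complexes of sheaves $M\otimes M\to M'$ gives chain maps
\begin{equation}\label{MV}
M_W\otimes M_{W'}\longrightarrow M'_{W,W'}\longleftarrow M'_{W\cap W'} .
\end{equation}
For $a$ of degree $r$, the first is
\[(a,g)\otimes(a',g')\longmapsto\big(aa',\ (ga',(-1)^rag'),\ (-1)^{r-1}gg'\big).\]
The second is $(a,g)\mapsto(a,(g,g),0)$. It is a quasi-isomorphism when $M'$ is
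$\cD$, $\cT$ or $\cA$, by Mayer--Vietoris.

Take $V=X\times Y\times\square^n\times\square^m$, and let $W$ and $W'$ be
inverse images of admissible sets of the two factors. Use \eqref{MV} on the
third term of \eqref{diagram} and the evident external products on the other
four, with the sign rule \eqref{product}. Combine them by the formula for
$\star_\beta$, applied at the second and at the fourth term, with
$\beta\in\Z$. Then invert the quasi-isomorphism and apply $\kappa$. The result
is a pairing
\[H_*\widehat Z^p_M(X)\otimes H_*\widehat Z^q_M(Y)\longrightarrow
H_*\widehat Z^{p+q}_{M'}(X\times Y).\]
This recipe applies to every pairing $M\otimes M\to M'$ that induces the usual
product in cohomology with supports and the wedge product on
$\bigoplus_p\Omega^p$. It is natural in the pairing. The product of \cite{BF}
is the one obtained from $\bullet:\cD\otimes\cD\to\cD$.

\begin{prop}\label{same}
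The external product of \cite{BF} is the one induced by \eqref{product}.
\end{prop}

\begin{proof}
Consider the pairing $\cD\otimes\cD\to\cT$ given by
$x\otimes y\mapsto\varphi x\cdot\varphi y$. Its composition with $\psi$ is
$\bullet$, by \eqref{retract}. Its composition with $\epsilon$ is the
restriction of the product of $\cA$ along $\epsilon\varphi$. By naturality, the
product of \cite{BF} can be computed from $\cA\otimes\cA\to\cA$.

By the proof of Proposition \ref{compare}, any two classes are represented by
$j(x)$ and $j(y)$, with $x\in Q^p(X)$ and $y\in Q^q(Y)$ cycles. For these
representatives, the entries $h$ and the second members of all pairs are zero.
The first map of \eqref{MV} sends $(\alpha,0)\otimes(\alpha',0)$ to
$(\alpha\alpha',(0,0),0)$, which is the image of $(\alpha\alpha',0)$ under the
second. So the recipe gives $j(x\star_\beta y)$. By Lemma \ref{paths}, this is
homologous to $j(x\star_{1/2}y)=jI(\lambda x\times\lambda y)$.
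\end{proof}

\subsection{The ring}
Let $\Delta:X\to X\times X$ be the diagonal, and put
$x\cup y=\Delta^*(x\times y)$. By Proposition \ref{same}, this is the internal
product of \cite{BF}.

\begin{theo}\label{main}
For every arithmetic variety $X$ over $K$, the product $\cup$ makes
\[\hCH^*(X,*)=\bigoplus_{p,n\ge0}\hCH^p(X,n)\]
an associative ring with unit. For $x\in\hCH^p(X,n)$ and $y\in\hCH^q(X,m)$ we
have
\[x\cup y=(-1)^{nm}\,y\cup x .\]
This ring is a contravariant functor of $X$, and
$\zeta:\hCH^*(X,*)\to CH^*(X,*)$ is a natural ring homomorphism.
\end{theo}

\begin{proof}
We use Propositions \ref{pull} and \ref{external}. Both $(x\cup y)\cup w$ and
$x\cup(y\cup w)$ are the pull-back of $x\times y\times w$ by the diagonal
$X\to X^3$. Commutativity follows from $\theta\Delta=\Delta$. If
$\pi:X\to\operatorname{Spec}K$ is the structure map, then $\pi^*1$ is a unit,
because $(\pi\times\id)\Delta=\id$. Pull-backs preserve this unit, and they are
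multiplicative because $(f\times f)\Delta=\Delta f$. Finally, $\zeta$ commutes
with external products and with pull-backs, and it sends $\pi^*1$ to $[X]$.
\end{proof}

\end{document}
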